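\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\spin}{\mathrm{sp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\rmk}{{\scshape Remark:~}}

\begin{document}

\title[Tame realizations of orthogonal groups]{Tame realizations of orthogonal groups with few ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12F12, 11R32, 11T24}

\begin{abstract}
\noindent
Let $m\geq 2$ and let $p\geq 5$ be a prime.  We show that the simple group
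$\Omega_{2m+1}(p)$ is the Galois group of a tamely ramified extension of $\Q$,
which answers a question of Birch for these groups.  The extension can be chosen
so that at most fourteen primes ramify, whatever the values of $m$ and $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-trivial finite group and $L/\Q$ a Galois extension with group
$G$.  Once such an $L$ is known to exist, one can ask how little ramification it
needs.  Birch \cite[p.~35]{Bir} asked whether $L$ can always be chosen tamely
ramified.  Boston and Markin \cite{BM} conjectured a formula for the least number
of ramified places, which for perfect $G$ predicts one.  Birch's question has a
positive answer for solvable, symmetric and alternating groups and for $M_{11}$
and $M_{12}$ (cf.~the introduction of \cite{AV}).  Torsion points of Jacobians
settle it for $\mathrm{GSp}_{2g}(\F_p)$ with $p$ odd \cite{AV,BD,Bis}, but these
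groups have no non-abelian simple quotient.  The simple groups $\Omega_{2m+1}(p)$
with $m\geq 2$ and $p\geq 5$ were realized over $\Q$ by Zywina
\cite[Theorem 1.1]{Zy}, after Reiter \cite{R} had treated the primes modulo which
$2$ or $3$ is not a square.  To our knowledge it has remained open whether all
of them occur tamely, and whether they occur with a number of ramified primes
bounded independently of $m$ and $p$.  We obtain both properties at once.

\begin{theorem}\label{main}
Let $m\geq 2$ and let $p\geq 5$ be a prime.  There are infinitely many linearly
disjoint, tamely ramified Galois extensions of $\Q$ with group
$\Omega_{2m+1}(p)$, in each of which at most fourteen primes ramify.  If
$m\equiv 0,3\pmod 4$ or $p\equiv\pm1\pmod{12}$, then fourteen may be replaced by
four.
\end{theorem}

Section~\ref{sec::proof} contains the proof, apart from the determination of
certain Galois characters in terms of Jacobi sums.  That computation is carried
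out in section~\ref{sec::jacobi}.

The case $m=2$ of the theorem concerns
$\Omega_5(p)\simeq\mathrm{PSp}_4(\F_p)$.  We do not reach the value predicted by
Boston and Markin.  For comparison, the bound which Bary-Soroker and Schlank
\cite{BS} obtain for a group with a rational rigid tuple grows with the number of
primes dividing $|G|$.  The automorphic constructions of Khare, Larsen and Savin
\cite{KLS} need few ramified primes, but they yield groups over a field
$\F_{p^k}$ whose degree is not controlled.

Our fields are specializations of a three-point cover with hypergeometric
monodromy.  Such covers are rigid in the sense of Bely\u\i\ \cite{Be}, and their
monodromy in characteristic zero was determined by Beukers and Heckman \cite{BH}.
Modulo $p$ we use the method of Hall \cite{H1,H2}, which is to prove that the
normal subgroup generated by the pseudoreflections is irreducible and then apply
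a classification.  We take the parameter close to one branch point in the
$p$-adic topology and close to another at the remaining small primes.  Local
behavior is controlled by specialization in a similar way in \cite{PV}, and the
special fibers of the Dwork family play such a role in \cite{HST}.  Most of the
work goes into removing the ramification at the small primes while keeping the
spinor norm trivial.  The sieve estimates of \cite{BS} then finish the proof.

\subsection{Notation}

A prime always means a finite prime.  We write $G_K$ for the absolute Galois
group of $K$, $\omega:G_\Q\to\widehat\Z^\times$ for the cyclotomic character,
$\omega_p$ for its $p$-component, and $\Phi_d$ for the $d$th cyclotomic
polynomial.  We put $E=\Q(\mu_6)$.

If $V$ is a non-degenerate orthogonal space over $\F_p$, then the spinor norm
$\spin:\Or(V)\to\F_p^\times/\F_p^{\times2}$ sends the reflection in $v$ to
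$(v,v)$, and $\Omega(V)$ is its kernel on $\SO(V)$.  If $\gamma\in\SO(V)$ and
$1+\gamma$ is invertible, then $\spin(\gamma)=\det((1+\gamma)/2)$ by \cite{Za}.

\section{Proof of Main Theorem}\label{sec::proof}

We put $n=2m+1$ and distinguish three cases:

\smallskip
\quad\begin{tabular}{ll}
(I) & $m\equiv 0,3\pmod 4$;\\
(II) & $m\equiv 1,2\pmod 4$ and $3$ is a square modulo $p$, i.e.~$p\equiv\pm1\pmod{12}$;\\
(III) & $m\equiv 1,2\pmod 4$ and $3$ is not a square modulo $p$.
\end{tabular}
\smallskip

\noindent
Let $f=(x-1)^n$ in case (I) and $f=(x-1)^{n-2}\Phi_6$ in the other two.  If
$k=\sum_{j\in J}2^j$ is the binary expansion of $k\geq 0$, then we put
$P_k=\prod_{j\in J}\Phi_{6\cdot 2^j}$ and, for $k$ even,
$Q_k=\prod_{j\in J}\Phi_{5\cdot 2^j}$.  Both have degree $2k$ and take the value
$1$ at $x=1$.  Let $g=(x+1)g_0$, where $g_0$ is the following polynomial of
degree $2m$.
$$
\begin{array}{llll}
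\text{case} & \text{condition} & g_0 & g_0(1)\\ \hline
\text{(I)} & (m,p)\neq(3,7) & P_m & 1\\
\text{(I)} & (m,p)=(3,7) & \Phi_3\Phi_5 & 15\\
\text{(II)} & m\text{ even} & Q_m & 1\\
\text{(II)} & m\text{ odd} & \Phi_4\Phi_{16}Q_{m-5} & 4\\
\text{(III)} & m\text{ even},\ 2\notin\F_p^{\times2} & \Phi_8P_{m-2} & 2\\
\text{(III)} & m\text{ even},\ 2\in\F_p^{\times2} & \Phi_3\Phi_4P_{m-2} & 6\\
\text{(III)} & m\text{ odd} & \Phi_3P_{m-1} & 3
\end{array}
$$
The roots of $fg$ are roots of unity of order prime to $p$, so modulo $p$ the
polynomial $g$ remains separable and prime to $f$.  The number $g_0(1)$ is a
square modulo $p$ in cases (I) and (II) and a non-square in case (III).  We write
$\nu$ for the number of roots $e^{2\pi i\alpha}$ of $g$ with $0<\alpha<1/6$.

\begin{lemma}\label{lemma::nu}
In case {\rm (II)}, $\nu$ is odd.
\end{lemma}

\begin{proof}
The factors $x+1$ and $\Phi_4$ contribute nothing.  Each of $\Phi_{10}$ and
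$\Phi_{16}$ contributes one, and exactly one of them divides $g$.  Every other
factor is $\Phi_{20w}$ with $w$ a power of $2$.  It contributes the number of odd
positive integers below $10w/3$ minus the number below $2w/3$.  If $[y]$ denotes
the integer nearest to $y$, this is $[5w/3]-[w/3]=2w-2[w/3]$.
\end{proof}

Let $\Lambda=\Z_p[x]/(f)$ and $V=\Lambda/p\Lambda$, and define a pairing on
$\Lambda$ by
$$ (u,v)=\sum_{f(\xi)=0}\mathrm{Res}_{x=\xi}\ u(x)v(x^{-1})\frac{g(x)}{f(x)}\frac{dx}{x}. $$
It is perfect because $g/x$ is a unit of $\Lambda$.  Expand
$g/f=1+\sum_{j\geq1}c_jx^{-j}$ and put $c_0=2$.  Since $x\mapsto x^{-1}$ changes
the sign of $g/f$, the residue theorem gives $(x^i,x^j)=c_{|i-j|}$.  Thus the
pairing is symmetric, and multiplication by $x$ is an isometry $A$ with
characteristic polynomial $f$.  Let $r$ be the reflection $v\mapsto v-(v,1)\cdot1$
and let $B=rA$.  Then
$$ \det(X-B)=f(X)\bigl(1+(A(X-A)^{-1}1,1)\bigr)=g(X). $$
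The elements $A$, $-r$ and $-B$ lie in $\SO(\Lambda)$.  On $V$ we have
$\spin(-B)=g_0(1)$, while $\spin(A)$ is $1$ in case (I) and $3$ otherwise.  Hence
\begin{equation}\label{eq::spin}
-r\in\Omega(V)\ \text{ in all cases,}\qquad
A\in\Omega(V)\ \text{ exactly in cases (I) and (II).}
\end{equation}
We put $G=\Omega(V)\simeq\Omega_n(p)$ and write $R\leq\Or(V)$ for the group
generated by the reflections $A^irA^{-i}$ in the vectors $x^i$, $i\in\Z$.

\begin{lemma}
The group $R$ is absolutely irreducible.
\end{lemma}

\begin{proof}
We work modulo $p$.  Let $k$ be the greatest common divisor of the $j\geq1$ with
$c_j\neq0$.  Then $g/f$ lies in $\F_p(x)\cap\F_p((x^{-k}))=\F_p(x^k)$, so the
coprime polynomials $f$ and $g$ are polynomials in $x^k$.  As $g$ is separable,
$p\nmid k$.  As $1$ is the only multiple root of $f$, it follows that $k=1$.
Therefore the graph on $\Z$ which joins $i$ to $j$ when $(x^i,x^j)\neq0$ is
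connected.  The $x^i$ span $V$, so a non-zero $R$-stable subspace of
$V\otimes\overline{\F}_p$ fails to be orthogonal to some $x^i$.  It then contains
that vector, and by connectedness it contains all of them.
\end{proof}

We use the following form of the classification of Wagner \cite{Wa} and
Zalesski\u\i--Sere\v zkin \cite{ZS}.  Let $p$ be odd and $n\geq5$.  A finite
irreducible subgroup of $\GL_n(\overline{\F}_p)$ which is generated by
reflections of order two and contains no transvection is conjugate to one of the
following:
\begin{itemize}
\item a group between $\Omega(V')$ and $\Or(V')$, for an $n$-dimensional
orthogonal space $V'$ over a finite field;
\item the group $S_{n+2}$ in its natural $n$-dimensional representation, where
$p\mid n+2$;
\item the reduction of an irreducible complex reflection group of rank $n$.
\end{itemize}

\begin{lemma}\label{lemma::big}
The subgroup of $\SO(V)$ generated by $A$ and $-r$ contains $G$.
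\end{lemma}

\begin{proof}
Since $G$ is perfect, it suffices to prove $G\leq R$.  Suppose this fails.  The
group $\Or(V)$ has no transvections, so the classification applies, and
comparing orders rules out its first alternative.  The complex reflection groups
of odd rank $n\geq5$ are $S_{n+1}$, the monomial groups $G(d,e,n)$, the group
$G_{33}\geq G(3,3,4)$, and $W(E_7)$.  No orthogonal transformation has
eigenvalues $\zeta,\zeta,\zeta^{-2},1,\ldots,1$ with $\zeta\neq\pm1$.  Thus $R$
is one of
$$ S_{n+1},\quad S_{n+2},\quad W(B_n),\quad W(D_n),\quad W(E_7). $$
Put $W=W(B_n)$ if $R=W(D_n)$, and $W=R$ otherwise.  Every automorphism of $R$
which preserves the set of reflections is induced by $W$.  Since $A$ normalizes
$R$, Schur's lemma gives $A=\eta w$ with $w\in W$ and $\eta=\pm1$.  We take
$\eta=1$ if $-1\in W$.

If $(m,p)=(3,7)$, then $c_1=10$, so the product of the reflections in $1$ and $x$
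has trace $c_1^2-2\equiv0$ on the plane they span, and its order is $4$.  This is
impossible, because in each $W$ the product of two conjugate reflections has
order at most $3$.  If $R=W(E_7)$, then $m=3$ and $A\in R$ is a single unipotent
block of size $7$.  As $|R|=2^{10}\cdot3^4\cdot5\cdot7$, this forces $p=7$, which
we have just excluded.

Hence $W$ consists of the signed permutations of $n$ letters, in which case we
put $i=0$, or of the permutations of $n+i$ letters with $i=1$ or $2$.  The
reflection $r$ moves at most two letters, and its conjugates under $w$ generate a
transitive group.  So $r$ induces a transposition, and either $w$ has one cycle
or it has two which $r$ joins.  In both cases $w$ and $rw$ have at most two
cycles.  Therefore, modulo $p$ and up to sign, each of $(x-1)^if(\eta x)$ and
$(x-1)^ig(\eta x)$ is a product of at most two binomials $x^a\pm1$.

Suppose $i>0$.  Then the binomials have the form $x^a-1$, and the roots of such a
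binomial form a group and have equal multiplicities.  If $\eta=-1$, then the root
$-1$ of $(x-1)^if(-x)$ has multiplicity at least $3$ while $1$ has multiplicity
$i$, which is absurd.  If $\eta=1$, then $g$ in case (I), and $f$ in the other
cases, has a root of order divisible by $3$ but none of order $3$.  This is again
absurd.

Suppose $i=0$.  A binomial which vanishes at a primitive sixth root of unity
$\zeta$ vanishes at $\zeta^{-1}$, hence at $\zeta^3=-1$.  As $f(-1)\neq0$, we
must be in case (I).  There $g$ has no root of $2$-power order other than $-1$,
so its binomials are $x^a+1$ with $a$ odd, and hence $g=x^n+1$.  But $P_m$ has a
root of order divisible by $4$, a contradiction.
\end{proof}

Let $U=\PP^1_\Q-\{0,1,\infty\}$, with coordinate $t$.  Sending the standard loops
about $0$, $1$, $\infty$ to $A$, $-r$, $(-B)^{-1}$ defines a continuous
homomorphism $\pi_1(U_{\Qbar})\to\SO(\Lambda)$.  We recall Levelt's theorem
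\cite[Theorem 3.5]{BH}: a pair of invertible matrices whose difference has rank
one and whose characteristic polynomials are coprime is determined up to
simultaneous conjugacy by those polynomials.

\begin{lemma}\label{lemma::rho}
This homomorphism extends uniquely to $\rho:\pi_1(U)\to\SO(\Lambda)$.  If
$\ell\nmid|G|$, then $\rho$ defines a lisse sheaf on
$\PP^1_{\Z_\ell}-\{0,1,\infty\}$.
\end{lemma}

\begin{proof}
Conjugation by $\sigma\in\pi_1(U)$ takes each loop to a conjugate of its
$\omega(\sigma)$th power.  This preserves $f$, $g$ and the conjugacy class of
$r$, so by Levelt's theorem its effect on the representation is induced by an
element of $\GL(\Lambda\otimes\Q_p)$.  By absolute irreducibility that element is
a similitude and is unique up to a scalar.  As $n$ is odd, exactly one of its
multiples $\rho(\sigma)$ lies in $\SO(\Lambda\otimes\Q_p)$.  It preserves
$\Lambda$, since $V$ is irreducible and so the $p^j\Lambda$ are the only
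geometrically stable lattices.  By uniqueness $\rho$ is a homomorphism with
closed graph, so it is continuous.

If $\ell\nmid|G|$, then the profinite group $\SO(\Lambda)$ has order prime to
$\ell$.  By the specialization theorem \cite[expos\'e XIII]{G}, the geometric
representation extends to $\PP^1-\{0,1,\infty\}$ over $\Z_\ell^{\rm nr}$.  By the
same uniqueness, this extension agrees with $\rho$ over $\Q_\ell^{\rm nr}$.
\end{proof}

We write $\rhobar$ for the reduction of $\rho$ modulo $p$.  Let
$b\in\{0,\infty\}$, and put $C=A$ if $b=0$ and $C=-B$ if $b=\infty$.  Let $K$ be a
field of characteristic zero and $\tau\in K^\times$.  The group $G_K$ acts on
Puiseux series at $b$ through their coefficients, when they are written in
fractional powers of $t/\tau$.  This gives a homomorphism
$\rho_{b,\tau}:G_K\to\SO(\Lambda)$ which satisfies
\begin{equation}\label{eq::cusp}
\rho_{b,\tau}(\sigma)\,C\,\rho_{b,\tau}(\sigma)^{-1}=C^{\omega(\sigma)},
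\qquad
\rho_{b,\tau u}(\sigma)=C^{\kappa_u(\sigma)}\rho_{b,\tau}(\sigma),
\end{equation}
where $\kappa_u:G_K\to\widehat\Z(1)\simeq\widehat\Z$ is a Kummer cocycle of
$u\in K^\times$.  So if $e$ is the order of $C$ on $V$, then up to conjugacy
$\rhobar_{b,\tau}$ depends only on the coset $\tau K^{\times e}$.

Now take $K=\Q_\ell$.  The branches at $b$ of the finite cover defined by
$\rhobar$ are convergent Puiseux series.  When $\tau$ is close to $b$, evaluation
at $(t/\tau)^{1/e}=1$ identifies them, $G_K$-equivariantly, with the fiber over
$\tau$.  Consequently, for every $\tau\in\Q_\ell^\times$,
\begin{equation}\label{eq::near}
\text{$\rhobar$ specializes to $\rhobar_{b,\tau}$ at all points of
$\tau\Q_\ell^{\times e}$ close enough to $b$.}
\end{equation}

\begin{lemma}\label{lemma::p}
For every $\tau\in\Q_p^\times$, the representation $\rhobar_{\infty,\tau}$ is
tame.
\end{lemma}

\begin{proof}
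The order of $-B$ is prime to $p$, so by (\ref{eq::cusp}) the image of inertia
commutes with $B$.  Since $g$ is separable modulo $p$, the centralizer of $B$ in
$\GL(V)$ is $\F_p[B]^\times$, whose order is prime to $p$.
\end{proof}

At the other primes we mostly use $b=0$.  The primary decomposition for $A$ is an
orthogonal sum $\Lambda=\Lambda_1\oplus\Lambda_2$ with
$\Lambda_1=\Z_p[x]/(x-1)^{2k+1}$.  In case (I) we have $k=m$ and $\Lambda_2=0$,
and otherwise $k=m-1$ and $\Lambda_2=\Z_p[x]/(\Phi_6)$.  By (\ref{eq::cusp}),
$\rho_{0,\tau}$ preserves the summands and the flag $(A-1)^j\Lambda_1$, and the
characters on consecutive graded pieces differ by $\omega_p$.  These characters
are therefore
\begin{equation}\label{eq::graded}
\varepsilon\omega_p^{j}\qquad(-k\leq j\leq k),
\end{equation}
where $\varepsilon^2=1$ because the middle piece is non-degenerate.  Thus
$\varepsilon$ is the determinant on $\Lambda_1$, and so also on $\Lambda_2$.  In
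case (I) it is trivial.  Otherwise it is the character of $E/\Q$, since an
isometry of $\Lambda_2$ which commutes with $A$ is a rotation and one which
inverts $A$ is a reflection.

\begin{lemma}\label{lemma::ell}
Let $\ell\neq p$.  There exists $\tau\in\Q_\ell^\times$ such that
$\rhobar_{0,\tau}$ is unramified, unless $\ell=3$ and we are in case {\rm (II)}
or {\rm (III)}.  In that event there exists $\tau$ such that it is tame.
\end{lemma}

\begin{proof}
Modulo $p$, the order of $A$ is a power $p^a$ on $\Lambda_1$ and divides $6$ on
$\Lambda_2$.  By (\ref{eq::cusp}) we may therefore choose $\tau$ for the two
summands separately.

On $\Lambda_1$ the inertia group acts under $\varepsilon\rho_{0,\tau}$ by
unipotent elements commuting with $A$.  So it acts through
$\sigma\mapsto\exp(t_p(\sigma)X)$, where $t_p$ is the $p$-component of
$\kappa_\ell$, and $X\in N\Q_p[N]$ with $N=\log A$.  Conjugation by an arithmetic
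Frobenius multiplies $X$ by $\ell$ and $N^j$ by $\ell^j$, so $X=yN$ with
$y\in\Q_p$.  The map $\exp(yN)-1$ preserves $\Lambda_1$ and induces $y(A-1)$
between consecutive graded pieces, where $A-1$ is an isomorphism.  Hence
$y\in\Z_p$.  Multiplying $\tau$ by $\ell^j$ adds $j$ to $y$, so we can arrange
$p^a\mid y$.  Then inertia acts on $\Lambda_1/p\Lambda_1$ through $\varepsilon$.

On $\Lambda_2$ we start from the value $\tau=\tau_0$ of
section~\ref{sec::jacobi}.  By lemma~\ref{lemma::jacobi}(a), the inertia groups
of $E$ above $\ell$ then act through $\langle A\rangle\simeq\Z/6$.  If
$\ell\geq5$, this character of inertia is a multiple of $\kappa_\ell$, and we
remove it by multiplying $\tau$ by a power of $\ell$.

If $\ell=2$ or $3$, we claim that the image of $G_{\Q_\ell}$ in $\Or(\Lambda_2)$
lies in $\langle A\rangle\rtimes\langle s\rangle$ for a reflection $s$.  For
$\ell=2$ take $s$ to be the image of a Frobenius element.  For $\ell=3$ take $s$
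to be the image of an element $\sigma$ of inertia with $\varepsilon(\sigma)=-1$,
and let $z$ be the image of a Frobenius element $\phi$ with
$\varepsilon(\phi)=1$.  The element $\phi\sigma\phi^{-1}\sigma^{-3}$ lies in wild
inertia and maps to $z^2$.  So $z^6=1$, and $z\in\langle A\rangle$ because finite
groups of rotations are cyclic.  This proves the claim.  The
$\langle A\rangle$-component of the action is now a cocycle with values in
$\mu_6$, hence a Kummer cocycle, and by (\ref{eq::cusp}) a change of $\tau$
removes it.  What remains factors through $\mathrm{Gal}(E\Q_\ell/\Q_\ell)$, so it
is unramified for $\ell=2$ and tame for $\ell=3$.
\end{proof}

Let $\theta=\spin\circ\rhobar$, a character of $\pi_1(U)$ of order at most two.

\begin{lemma}\label{lemma::theta}
In cases {\rm (I)} and {\rm (II)}, $\theta$ is trivial.  In case {\rm (III)} it
is the character of the cover $y^2=ct$, for a squarefree integer $c$.
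\end{lemma}

\begin{proof}
In case (III), (\ref{eq::spin}) shows that $\theta$ is ramified at $0$ and
$\infty$ but not at $1$, which is the assertion.  In the other cases it shows
that $\theta$ is a character of $G_\Q$, so $\theta=\spin\circ\rhobar_{b,\tau}$
for any $b$ and any $\tau\in\Q^\times$.

An isometry of $\Lambda_1/p\Lambda_1$ which preserves the flag and is trivial on
the middle piece has spinor norm equal to its determinant on the maximal
isotropic member of the flag.  By (\ref{eq::graded}), the contribution of
$\Lambda_1$ to $\theta$ on the kernel of $\varepsilon$ is therefore
$\omega_p^{k(k+1)/2}$.  In case (I) the exponent is even, and we are done.

In case (II), let $\lambda$ be a degree-one prime of $E$ of large norm $\ell$.
By lemma~\ref{lemma::jacobi}(b), and because $3$ is a square modulo $p$,
$$ \theta(\Fr_\lambda)=\ell^{\,m(m-1)/2}\,\ell^{\,m-\nu}=\ell^{\,m(m+1)/2-\nu}. $$
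Here $m(m+1)/2$ is odd, and so is $\nu$ by lemma~\ref{lemma::nu}.  Hence $\theta$
factors through $\mathrm{Gal}(E/\Q)$.  By lemma~\ref{lemma::jacobi}(c) it is
unramified at $3$, so it is trivial.
\end{proof}

In cases (I) and (II) put $U'=U$ and $T=\{p\}$.  In case (III) let $U'\to U$ be
the double cover $t=cs^2$ and put $T=\{3,p\}$.  Then $U'$ is the complement in
$\PP^1_\Q$ of the zeros of the binary form $D=XY(X-Y)$ or $D=XY(cX^2-Y^2)$,
respectively.  By lemmas~\ref{lemma::big} and~\ref{lemma::theta}, the pullback of
$\rhobar$ defines a geometrically connected Galois cover of $U'$ with group $G$.

\begin{lemma}\label{lemma::local}
For each prime $\ell$ there is a non-empty open subset of $U'(\Q_\ell)$ on which
the specializations of this cover are tame, and unramified if $\ell\notin T$.
\end{lemma}

\begin{proof}
In cases (I) and (II), apply (\ref{eq::near}) to lemmas~\ref{lemma::p}
and~\ref{lemma::ell}, using lemma~\ref{lemma::jacobi}(c) instead when $\ell=3$ in
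case (II).

In case (III) the points of $U(\Q_\ell)$ must also lift to $U'$.  The orders of
$A$ and $-B$ on $V$ are even, so it suffices that $c\tau$ be a square.  For
$\ell=p$ we take $\tau=c$.  For $\ell\neq p$, let $\tau$ be as in
lemma~\ref{lemma::ell}, let $e=6p^a$ be the order of $A$ on $V$, and put
$\tau'=\tau(c\tau)^{e/2}$.  Then $c\tau'$ is a square because $e/2$ is odd.  By
(\ref{eq::cusp}), $\rhobar_{0,\tau'}$ and $\rhobar_{0,\tau}$ agree over
$\Q_\ell(\sqrt{c\tau})$.  This is the field cut out by
$\spin\circ\rhobar_{0,\tau}$.  Thus $\rhobar_{0,\tau'}$ is trivial on the kernel
of $\rhobar_{0,\tau}$, and we may use $\tau'$.
\end{proof}

It remains to pass from local points to rational ones.  Suppose $D$ is a product
of $q$ distinct irreducible integral binary forms, of total degree $d$.  By
\cite[sections 1.3 and 5]{BS}, for every sufficiently large finite set $S$ of
primes, each non-empty open subset of $\prod_{\ell\in S}\PP^1(\Q_\ell)$ contains
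a point $[u:v]$, with $u,v$ coprime integers, such that $D(u,v)$ has at most
$\beta$ prime factors outside $S$.  If all the factors are linear, then one may
take $\beta=q$, by the theorem of Green, Tao and Ziegler.  In general one may
take any integer
$$ \beta>d-1+q\sum_{j=1}^q\frac1j+q\log\Bigl(\frac{2d}q+\frac1{q+1}\Bigr). $$
For $q=3$ and $d=4$ the right side is less than $11.8$.  So for our $D$ we may
take $\beta=3$ in cases (I) and (II), and $\beta=12$ in case (III).

Let $F$ be any number field.  Choose $S$ large enough for the above and so that
it contains the primes dividing $|G|$ and, in case (III), those dividing $c$.  At
each $\ell\in S$ take the open set of lemma~\ref{lemma::local}.  Next, for each
conjugacy class of $G$, choose a new large prime $\ell$ which splits completely
in $F$.  By the Chebotarev theorem for curves over finite fields, some point of
$U'(\F_\ell)$ has its Frobenius in that class.  We add $\ell$ to $S$ and take the
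residue disc of that point as its open set.

Let $[u:v]$ be a point as above which lies in all these open sets, and let $L/\Q$
be the corresponding specialization.  The group $\mathrm{Gal}(LF/F)\leq G$ meets
every conjugacy class, so it equals $G$.  Hence $\mathrm{Gal}(L/\Q)=G$ and $L$ is
linearly disjoint from $F$.  The primes of $S-T$ are unramified in $L$, and those
of $T$ are tame.  By lemma~\ref{lemma::rho}, a prime outside $S$ can ramify only
if it divides $D(u,v)$, and it is then tame because it does not divide $|G|$.  So
$L$ is tame, and at most $|T|+\beta$ primes ramify.  This number is $4$ in cases
(I) and (II) and $14$ in case (III).  Repeating the construction, with $F$ the
compositum of the fields already found, proves theorem~\ref{main}.

\medskip
\rmk Since $S$ may be enlarged at will, $L$ can also be made unramified at any
given finite set of primes outside $T$.  The factor $\Phi_6$ of $f$ is there only
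for the sake of the spinor norm.  If one takes $f=(x-1)^n$ when
$m\equiv1,2\pmod4$, then (\ref{eq::graded}) shows that
$\spin\circ\rhobar_{0,\tau}$ is the non-trivial quadratic character of conductor
$p$ for every $\tau\in\Q^\times$.

\section{Jacobi Sums}\label{sec::jacobi}

In this section we are in case (II) or (III), and we use only the construction of
$\rho$ and the formulas (\ref{eq::cusp}) and (\ref{eq::graded}).  As in
\cite{BCM}, we write
$$ f/g=\prod_i\bigl(x^{|\gamma_i|}-1\bigr)^{\mathrm{sign}(\gamma_i)} $$
with non-zero integers $\gamma_i$ whose sum is zero, and we put
$\tau_0=\prod_i\gamma_i^{-\gamma_i}\in\Q^\times$.  For a character $\chi$ of
$\F_\ell^\times$ and a non-trivial additive character $\psi$ of $\F_\ell$, let
$$ J(\chi)=\prod_i\Bigl(-\sum_{y\in\F_\ell^\times}\chi^{\gamma_i}(y)\psi(y)\Bigr). $$
This does not depend on $\psi$, and $J(1)=1$.

Fix an embedding $\Qbar\subset\Qbar_p$ and an integer $d\geq1$, and let
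$K=\Q(\mu_d)$.  For a degree-one prime $\lambda\nmid d$ of $K$, we write $\ell$
for its norm, $\chi_\lambda$ for the $d$th power residue symbol, and
$\Fr_\lambda$ for the geometric Frobenius.  Weil proved that for each integer $a$
the function $\lambda\mapsto J(\chi_\lambda^a)$ comes from an algebraic Hecke
character of $K$, with values in $K$ and conductor dividing $d^2$ \cite{We}.

Let $b\in\{0,\infty\}$, and let $\xi\in\mu_d$ be an eigenvalue of $A$ if $b=0$
and of $B$ if $b=\infty$.  Its eigenspace in $\Lambda\otimes\Qbar_p$ is a line.
By (\ref{eq::cusp}), $G_K$ acts on this line under $\rho_{b,\tau_0}$, through a
character which we call $\varphi_\xi$.

\begin{lemma}\label{lemma::mellin}
To each such $\xi$ one can attach $a(\xi)\in\Z/d$, of the same order as $\xi$, so
that the following holds.  For any two eigenvalues $\xi,\xi'\in\mu_d$ at $b$
there is an integer $j$ such that, for almost all degree-one primes $\lambda$,
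$$ (\varphi_\xi/\varphi_{\xi'})(\Fr_\lambda)=
   \ell^{\,j}J(\chi_\lambda^{a(\xi)})/J(\chi_\lambda^{a(\xi')}). $$
If $b=0$ and $\xi$ has order $6$, then $\varphi_\xi(\Fr_\lambda)$ has absolute
value one.
\end{lemma}

\begin{proof}
Take $\ell$ large.  Twist $\rho$ by the character of $y^2=1-t$ and reduce modulo
$\ell$ by means of lemma~\ref{lemma::rho}.  We obtain a tame $\Qbar_p$-sheaf
$\mathcal H$ on $U_{\F_\ell}$ with local monodromies $A$, $r$, $B^{-1}$.  The
twist does not affect ratios of Frobenius eigenvalues at $b$.

On $\Gm/\F_\ell$, with coordinate $z=t/\tau_0$, let $\mathcal K$ be the
$!$-convolution of the complexes $[\gamma_i]_*\mathcal L_\psi[1]$.  Here
$[\gamma]$ is the $\gamma$th power map and $\mathcal L_\psi$ is the
Artin--Schreier sheaf.  By the K\"unneth formula, for each Kummer sheaf
$\mathcal L_\chi$ the compactly supported cohomology of
$\mathcal K\otimes\mathcal L_\chi$ is a line on which Frobenius acts by
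$J(\chi)$.

For $\gamma>0$, the sheaf $[\gamma]_*\mathcal L_\psi$ is geometrically the
translate by $\gamma^\gamma$ of the Kloosterman sheaf formed from all characters
of order dividing $\gamma$ \cite[5.6.2]{K1}.  So $\mathcal K$ is a hypergeometric
complex.  By the cancellation theorem \cite[8.4.7, 8.4.10]{K2}, its geometric
constituents are Kummer sheaves together with one irreducible hypergeometric
sheaf $\mathcal H'$, whose parameters at $0$ and $\infty$ are the roots of $f$ and
of $g$.  By \cite[8.4.2]{K2}, $\mathcal H'$ is pure and tame, has Euler
characteristic $-1$, and is lisse on $\Gm$ except for a pseudoreflection at
$z=\prod\gamma_i^{\gamma_i}$, that is, at $t=1$.  Being the only constituent of
its kind, it is defined over $\F_\ell$.  By Levelt's theorem its restriction to
$U_{\F_\ell}$ is a constant twist of $\mathcal H$.

The Kummer constituents contribute to the cohomology of
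$\mathcal K\otimes\mathcal L_\chi$ a virtual Frobenius module of the form
$M-M(-1)$.  Hence Frobenius acts on the line
$H^1_c(\mathbb{G}_{m,\overline{\F}_\ell},\mathcal H'\otimes\mathcal L_\chi)$ by
$J(\chi)$ times an integral power of $\ell$.  The sheaf
$\mathcal H'\otimes\mathcal L_\chi$ has no global sections, so its inertia
invariants at $b$ inject into this line.  Let $a(\xi)$ be the exponent for which
the local monodromy at $b$ of $\mathcal L_\chi$, with
$\chi=\chi_\lambda^{a(\xi)}$, cancels that of the $\xi$-eigenline.  It does not
depend on $\lambda$.  For this $\chi$ the invariants are the $\xi$-eigenline, and
Frobenius acts on them through its lift which fixes the roots of $z$.  That is
the lift which defines $\rho_{b,\tau_0}$.  The formula follows, with $j$ possibly
depending on $\lambda$.

By \cite[1.8.4]{D}, the $i$th graded piece of the monodromy filtration of
$\mathcal H'$ at $b$ is pure, and its weight exceeds that of $\mathcal H'$ by
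$i$.  So the absolute value of the left side of the formula is a fixed power of
$\ell$.  The same holds for each $J(\chi_\lambda^a)$, so $j$ is constant.
Finally, at $b=0$ the graded piece of index zero consists of $\Lambda_2$ and the
middle piece of $\Lambda_1$.  By (\ref{eq::graded}) Frobenius acts on the latter
by $\pm1$, which gives the last assertion.
\end{proof}

We can now read off the three facts used in section~\ref{sec::proof}.

\begin{lemma}\label{lemma::jacobi}
\ 
\begin{enumerate}
\item[(a)] Under $\rho_{0,\tau_0}$, the inertia group of a prime of $E$ not above
$p$ acts on $\Lambda_2$ by powers of $A$.
\item[(b)] For almost all degree-one primes $\lambda$ of $E$, the spinor norm of
$\rho_{0,\tau_0}(\Fr_\lambda)$ on $\Lambda_2/p\Lambda_2$ is $\ell^{\,m-\nu}$ or
$3\ell^{\,m-\nu}$.
\item[(c)] In case {\rm (II)}, $\rho_{\infty,\tau_0}$ is unramified at $3$.
\end{enumerate}
\end{lemma}

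\begin{proof}
Apply lemma~\ref{lemma::mellin} with $b=0$, $d=6$, $\xi$ of order $6$ and
$\xi'=1$.  By (\ref{eq::graded}), $\varphi_1$ is a power of $\omega_p$.  So
$\varphi_\xi$ is the $p$-adic character attached to an algebraic Hecke character
with values in $E$.  Away from $p$, such a character maps inertia into the roots
of unity of $E$.  A rotation of $\Lambda_2$ with an eigenvalue in $\mu_6$ is a
power of $A$, and (a) follows.

The number $\varphi_\xi(\Fr_\lambda)\in E$ has absolute value one and is a unit
away from $\ell$.  It is therefore a root of unity times
$(\pi/\overline\pi)^h$, where $\pi$ generates $\lambda$ and $h\in\Z$.  So it
equals $y/\overline y$ for some $y\in E$ of norm $\ell^h$ or $3\ell^h$.  The form
on $\Lambda_2=\Z[\mu_6]\otimes\Z_p$ is a unit times the norm form, and
multiplication by $y/\overline y$ is the product of the reflections in $y$ and
$1$.  Thus the spinor norm in (b) is $\ell^h$ or $3\ell^h$, and we must find the
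parity of $h$.

By Stickelberger's theorem, the valuations of $J(\chi_\lambda^{\pm1})$ at the two
primes above $\ell$ are $\sum_i\{\gamma_i/6\}$ and $\sum_i\{-\gamma_i/6\}$, where
$\{\cdot\}$ is the fractional part.  Their difference is $\pm2h$.  Put
$\saw y=\{y\}-\frac12$ for $y\notin\Z$ and $\saw y=0$ for $y\in\Z$, so that
$h=\pm\sum_i\saw{\gamma_i/6}$.  The function $\saw\cdot$ is odd and satisfies
$\saw{\gamma y}=\sum_{j\bmod\gamma}\saw{y-j/\gamma}$ for $\gamma>0$.  Let
$e^{2\pi i\alpha}$ and $e^{2\pi i\alpha'}$ run through the roots of $g$ and $f$
with multiplicity, where $0\leq\alpha,\alpha'<1$.  Since $\sum\alpha=n/2$, we
obtain
\begin{align*}
\sum_i\saw{\gamma_i/6}
 &=\sum_{\alpha'}\saw{\tfrac16-\alpha'}-\sum_\alpha\saw{\tfrac16-\alpha}\\
 &=\Bigl(-\frac{n-2}3-\frac16\Bigr)-\Bigl(\frac n6-\nu\Bigr)=\nu-m.
\end{align*}
This proves (b).

For (c), apply lemma~\ref{lemma::mellin} with $b=\infty$ and $d$ the order of
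$B$.  In case (II) the only primes which can divide $d$ are $2$ and $5$.  So
$K/\Q$ is unramified at $3$, and by Weil's theorem so are all the ratios
$\varphi_\xi/\varphi_{\xi'}$.  The eigenlines of $B$ span
$\Lambda\otimes\Qbar_p$, so the inertia group at $3$ acts by scalars.  As $n$ is
odd, the only scalar in $\SO(\Lambda)$ is $1$.
\end{proof}

\end{document}
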